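\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsfonts}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{co}[theo]{Corollary}
\newcommand{\db}{\overline{\partial}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pf}{\noindent{\it Proof:} }
\newcommand{\QED}{\hfill{\bf Q.E.D.}\vspace{3mm}}

\title{\Large\bf A short proof of the Alexandrov--Ivanov vanishing theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Alexandrov and Ivanov proved that the harmonic $(0,p)$-forms of a compact
Hermitian manifold are Bismut parallel when the K\"ahler form is
$dd^c$-harmonic and the $(1,1)$-part of the Bismut Ricci form is non-negative,
and that they vanish when this part is also positive at a point. We give a
short proof which needs neither spinors nor a Lichnerowicz formula. It rests on
Cartan's formula and the Hodge theorem. The method also shows that the
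hypothesis $(dd^c)^*\Omega=0$ can be dropped, and it identifies the harmonic
forms. The Hodge numbers $h^{0,p}$ of compact Lie groups are recovered as an
illustration.
\\[4mm]
{\bf Running title:} The Alexandrov--Ivanov vanishing theorem
\\[1mm]
{\bf MS classification:} 53C55; 32L20
\end{abstract}

\section{Introduction and statement of the results}

In \cite{AI} Alexandrov and Ivanov extended the Bochner--Kodaira vanishing
theorem for the groups $H^p(M,{\mathcal O})$ to a class of non-K\"ahler
manifolds. The Levi-Civita connection is there replaced by the Bismut connection
$\nabla$, which is Hermitian and has a 3-form as its torsion \cite{B,G4}.
Writing $\rho^B$ for the Ricci form of $\nabla$, their main result reads as
follows.

\begin{theo}\label{th1}
Let $(M,g,J)$ be a compact Hermitian manifold of complex dimension $n>1$ whose
K\"ahler form satisfies $dd^c\Omega=0$ and $(dd^c)^*\Omega=0$. Assume that
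$(\rho^B)^{(1,1)}\ge 0$ on $M$, and let $1\le p\le n$.

a) The $\db$-harmonic $(0,p)$-forms are $\nabla$-parallel.

b) If in addition $(\rho^B)^{(1,1)}>0$ at some point, then
$H^p(M,{\mathcal O})=0$.
\end{theo}

To our knowledge the proof in \cite{AI} is the only one so far. It starts from
two theorems of Bismut \cite{B}, which express the Dolbeault operator as a Dirac
operator with torsion and compute its square. The resulting formula is
transferred to another spinor connection by a calculation in the Clifford
algebra. Its scalar terms are then removed by means of Gauduchon's comparison of
the Chern and Riemannian scalar curvatures \cite{G3} and a trace identity for
$dd^c\Omega$. The remaining term is estimated as in Hitchin's work \cite{H}.

This note gives a proof which uses none of these results. The starting point is
that the Dolbeault Laplacian need not be computed at all. A harmonic form $\psi$
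is orthogonal to every $\db$-exact form, so a Bochner formula modulo exact forms
is enough, and we are free to choose the primitive. For a suitable first order
operator $\delta$ and every $\db$-closed $\psi$ we obtain in Lemma~\ref{lem2}
the pointwise identity
$$
g^{k\bar l}\partial_k\partial_{\bar l}|\psi|^2
=|\nabla\psi|^2+r(\psi)+\Re\la\db\delta\psi,\psi\ra ,
$$
where $r(\psi)$ is the quadratic form defined by $(\rho^B)^{(1,1)}$. The
calculation takes three lines. No covariant derivatives are commuted, and no
scalar curvature or term quadratic in the torsion appears.
Theorem~\ref{th1} follows by integration, and the Hodge theorem is the only
analytic input.

Because the identity is pointwise, it can also be integrated against a weight.
With one more lemma and Gauduchon's theorem on conformal classes \cite{G1}, this
gives a stronger statement, which we believe to be new. Here $T$ is the torsion
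of $\nabla$.

\begin{theo}\label{th2}
Both assertions of Theorem~\ref{th1} hold without the hypothesis
$(dd^c)^*\Omega=0$. More precisely, under the remaining hypotheses a
$(0,p)$-form $\psi$ is $\db$-harmonic if and only if
\begin{equation}\label{char}
\nabla\psi=0\qquad\mbox{and}\qquad
\iota_{T(X,Y)}\psi=0\quad\mbox{for all } X,Y\in T^{0,1}M .
\end{equation}
\end{theo}

The general scheme is Bochner's, and Lemma~\ref{lem2} is a counterpart of
Bismut's formula and of its modification in \cite[Lemma~4.1]{AI}. Applying
$g^{k\bar l}\partial_k\partial_{\bar l}$ to a squared norm, and integrating with
respect to a Gauduchon metric, is a familiar technique for holomorphic sections
\cite{KW,G2}. Ivanov and Papadopoulos \cite{IP} and Ye \cite{Y} used it, with
the Chern connection, to prove vanishing theorems for holomorphic $(p,0)$-forms
under conditions on $\rho^B$. In the absence of Hodge symmetry those results do
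not give Theorem~\ref{th1}. The coordinate formulae of Section~\ref{sec2} are
standard, and so is the use of $dd^c\Omega=0$ in the form (\ref{skt}), see e.g.\
\cite{GJS}. Coordinate calculations with $\db$ as an odd operator are common in
supersymmetric quantum mechanics, see \cite{IS}. The point of the present proof
is the choice of $\delta$, for which the torsion terms cancel.

\section{Preliminaries}\label{sec2}

Manifolds are connected, and our sign conventions are those of \cite{AI}. Thus
$\Omega(X,Y)=g(X,JY)$, $d^c=i(\db-\partial)$ and
\begin{equation}\label{def}
g(\nabla_XY,Z)=g(\nabla^L_XY,Z)+\tfrac12\,d^c\Omega(X,Y,Z),
\end{equation}
where $\nabla^L$ is the Levi-Civita connection. The connection $\nabla$
preserves $g$ and $J$. The curvature of the induced connection on
$K^{-1}=\Lambda^nT^{1,0}M$ is $i\rho^B$. A real $(1,1)$-form $\alpha$ is called
positive if $\alpha(JX,X)>0$ for $X\neq0$.

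We work in holomorphic coordinates $z^1,\dots,z^n$ and sum over repeated
indices. We write $\partial_k=\partial/\partial z^k$,
$\partial_{\bar k}=\partial/\partial\bar z^k$,
$\nabla_k=\nabla_{\partial_k}$, $g_{k\bar l}=g(\partial_k,\partial_{\bar l})$
and $g^{k\bar l}g_{m\bar l}=\delta^k_m$. Put
$$
C_{km\bar q}=\partial_kg_{m\bar q}-\partial_mg_{k\bar q},\qquad
C_{km}=C_{km\bar q}\,d\bar z^q=-C_{mk}.
$$
From $\Omega=-ig_{k\bar l}\,dz^k\wedge d\bar z^l$ we get
$\partial\Omega=-\frac i2\,dz^k\wedge dz^m\wedge C_{km}$. Therefore
\begin{equation}\label{skt}
dd^c\Omega=0\quad\Longleftrightarrow\quad \db C_{km}=0\ \mbox{ for all } k,m.
\end{equation}
Also $d^c\Omega(\partial_k,\partial_m,\partial_{\bar q})=-C_{km\bar q}$, while
$2g(\nabla^L_k\partial_m,\partial_{\bar q})
=\partial_kg_{m\bar q}+\partial_mg_{k\bar q}$. So (\ref{def}) and $\nabla g=0$
give
\begin{equation}\label{chr}
g(\nabla_k\partial_m,\partial_{\bar q})=\partial_mg_{k\bar q},\qquad
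g(\nabla_k\partial_{\bar q},\partial_m)=C_{km\bar q}.
\end{equation}

We shall need the traces
$$
u_k=g^{m\bar q}\partial_mg_{k\bar q},\qquad
\tau_k=g^{m\bar q}C_{mk\bar q},\qquad a_k=u_k+\tau_k .
$$
The form $\tau_k\,dz^k$ is a contraction of $\partial\Omega$, hence it is
globally defined. Differentiating the inverse matrix, we find
\begin{equation}\label{inv}
\partial_kg^{k\bar l}=-u_mg^{m\bar l}.
\end{equation}
By (\ref{chr}) and its conjugate, the connection form of $K^{-1}$ in the frame
$\partial_1\wedge\dots\wedge\partial_n$ is
$u_k\,dz^k-\overline{\tau_k}\,d\bar z^k$. Hence $(\rho^B)^{(1,1)}$ is
represented by the Hermitian matrix
$$
r_{k\bar l}=i\rho^B(\partial_k,\partial_{\bar l})
=-\partial_{\bar l}u_k-\partial_k\overline{\tau_l},
$$
and it is positive (non-negative) exactly when this matrix is. Adding the
conjugate transpose, we obtain
\begin{equation}\label{ric}
2r_{k\bar l}=-\partial_{\bar l}a_k-\overline{\partial_{\bar k}a_l}.
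\end{equation}

Let $\la\cdot,\cdot\ra$ be the pointwise Hermitian product of forms, linear in
the first argument. For a $(0,p)$-form $\psi$ we set
$$
Z^k=g^{k\bar l}\partial_{\bar l},\qquad \nabla^k=\nabla_{Z^k},\qquad
\iota^k=\iota_{Z^k},\qquad \psi^k=\iota^k\psi,\qquad
r(\psi)=r_{k\bar l}\la\psi^k,\psi^l\ra .
$$
The interior product $\iota^k$ is the adjoint of $d\bar z^k\wedge$. If
$g_{k\bar l}=\delta_{kl}$ and $(r_{k\bar l})$ is diagonal with entries
$\lambda_k$ at a point, then at that point
\begin{equation}\label{pos}
r(\psi)=\sum_k\lambda_k|\psi^k|^2 .
\end{equation}
We let $\partial_k$ act on $(0,p)$-forms by differentiating their coefficients.
It commutes with $\db$, and $\partial\psi=dz^k\wedge\partial_k\psi$. Indices on
forms are only labels: for example, $\nabla_k\nabla^k\psi$ is the covariant
derivative along $\partial_k$ of the local form $\nabla^k\psi$.

For a function $f$ let $\Delta f=g^{k\bar l}\partial_k\partial_{\bar l}f$. This
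is a non-zero constant multiple of $\la dd^cf,\Omega\ra$. So on a compact
manifold
\begin{equation}\label{gau}
(dd^c)^*\Omega=0\quad\Longleftrightarrow\quad
\int_M\Delta f\,dV=0\ \mbox{ for all } f .
\end{equation}

Finally we recall the Hodge theorem, for the trivial line bundle with fibre
metric $w$ (see \cite[Chapter~IV]{W}). If $M$ is compact and $w$ is a smooth
positive function, then every class in $H^p(M,{\mathcal O})$ contains exactly
one $\db$-closed $(0,p)$-form which is orthogonal to all $\db$-exact forms with
respect to $\int_M\la\cdot,\cdot\ra\,w\,dV$. For $w=1$ these representatives are
the $\db$-harmonic forms.

\section{Vanishing of Hodge numbers}

We begin by expressing the two halves of $\nabla$ through operators which
commute with $\db$. The second formula is Cartan's formula for the vector field
$Z^k$.

\begin{lem}\label{lem1}
On the $(0,\bullet)$-forms of any Hermitian manifold
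\begin{align}
\nabla_k&=\partial_k-C_{km}\wedge\iota^m,\label{hol}\\
\nabla^k&=\db\,\iota^k+\iota^k\,\db .\label{car}
\end{align}
\end{lem}

\pf In each formula both sides are derivations of degree zero, and they agree on
functions. It remains to compare them on $d\bar z^l$, for which
$\iota^md\bar z^l=g^{m\bar l}$. By (\ref{chr}) and its conjugate,
$$
\nabla_kd\bar z^l=-g^{m\bar l}C_{km},\qquad
\nabla^kd\bar z^l=-g^{k\bar j}g^{m\bar l}\,\db g_{m\bar j}=\db g^{k\bar l},
$$
as required. \QED

Now define
$$
\delta\psi=\iota^k(\nabla_k\psi+\partial_k\psi+\tau_k\psi).
$$
Each of the three terms is a contraction of a tensor, namely of $\nabla\psi$,
$\partial\psi$ and $\tau_k\,dz^k\otimes\psi$. Thus $\delta\psi$ is a globally
defined $(0,p-1)$-form.

\begin{lem}\label{lem2}
If $dd^c\Omega=0$, then every $\db$-closed $(0,p)$-form $\psi$ satisfies
\begin{equation}\label{boc}
\Delta|\psi|^2=|\nabla\psi|^2+r(\psi)+\Re\la\db\delta\psi,\psi\ra .
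\end{equation}
\end{lem}

\pf By (\ref{car}) we have $\db\psi^k=\nabla^k\psi$. Then (\ref{hol}) and
(\ref{skt}) give
$$
\db\nabla_k\psi=\partial_k\db\psi-\db(C_{km}\wedge\psi^m)
=C_{km}\wedge\nabla^m\psi .
$$
By (\ref{inv}), $\iota^k\partial_k\psi=\partial_k\psi^k+u_k\psi^k$, and so
$\delta\psi=\iota^k\nabla_k\psi+\partial_k\psi^k+a_k\psi^k$. We apply $\db$ to
these three terms. For the first we use (\ref{car}) and
$\iota^kC_{km}=\tau_m$, and for the second we use (\ref{hol}):
\begin{align*}
\db(\iota^k\nabla_k\psi)&=\nabla^k\nabla_k\psi-\iota^k\db\nabla_k\psi
 =\nabla^k\nabla_k\psi-\tau_m\nabla^m\psi+C_{km}\wedge\iota^k\nabla^m\psi,\\
\db(\partial_k\psi^k)&=\partial_k\nabla^k\psi
 =\nabla_k\nabla^k\psi+C_{km}\wedge\iota^m\nabla^k\psi,\\
\db(a_k\psi^k)&=a_m\nabla^m\psi+\db a_k\wedge\psi^k .
\end{align*}
In the sum the terms containing $C_{km}$ cancel, because $C_{km}=-C_{mk}$. By
(\ref{inv}) we have
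$\nabla_k\nabla^k\psi=g^{k\bar l}\nabla_k\nabla_{\bar l}\psi-u_m\nabla^m\psi$,
so the multiples of $\nabla^m\psi$ cancel too. What is left is
$$
\db\delta\psi=L\psi+\db a_k\wedge\psi^k,\qquad
L=g^{k\bar l}(\nabla_k\nabla_{\bar l}+\nabla_{\bar l}\nabla_k).
$$
We pair this with $\psi$ and take real parts. By (\ref{ric}),
$$
\Re\la\db a_k\wedge\psi^k,\psi\ra
=\Re\big(\partial_{\bar l}a_k\,\la\psi^k,\psi^l\ra\big)=-r(\psi).
$$
Since $\nabla$ is metric, the Leibniz rule gives
$$
\Delta|\psi|^2=|\nabla\psi|^2
+\la g^{k\bar l}\nabla_k\nabla_{\bar l}\psi,\psi\ra
+\la\psi,g^{k\bar l}\nabla_{\bar l}\nabla_k\psi\ra ,
$$
where $|\nabla\psi|^2=g^{k\bar l}\big(\la\nabla_k\psi,\nabla_l\psi\ra
+\la\nabla_{\bar l}\psi,\nabla_{\bar k}\psi\ra\big)$. Hence
$\Re\la L\psi,\psi\ra=\Delta|\psi|^2-|\nabla\psi|^2$, and (\ref{boc}) follows.
\QED

\noindent{\bf Remark~1:} For a K\"ahler metric $\delta=-2\db^*$, and (\ref{boc})
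is the classical Bochner formula.

\subsection{Proof of Theorem~\ref{th1}}\label{sec31}

Let $\psi$ be a $\db$-harmonic $(0,p)$-form and integrate (\ref{boc}) over $M$.
The left hand side contributes nothing, by (\ref{gau}). Neither does the last
term, since $\psi$ is orthogonal to $\db$-exact forms. Therefore
$$
\int_M\big(|\nabla\psi|^2+r(\psi)\big)\,dV=0 .
$$
By (\ref{pos}) we have $r(\psi)\ge0$, so $\nabla\psi=0$ and $r(\psi)=0$. This
proves a).

At a point where $(\rho^B)^{(1,1)}>0$, formula (\ref{pos}) now forces
$\psi^k=0$ for all $k$. As $p\ge1$, the form $\psi$ vanishes at that point, and
being parallel it vanishes everywhere. The Hodge theorem gives b). \QED

\subsection{Proof of Theorem~\ref{th2}}

For this stronger statement we need to know which parallel forms are harmonic.
Write $T_{\bar k\bar m}=T(\partial_{\bar k},\partial_{\bar m})$. By (\ref{chr}),
\begin{equation}\label{tor}
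T_{\bar k\bar m}=-\overline{C_{km\bar q}}\,Z^q ,
\end{equation}
so that $\iota_{T_{\bar k\bar m}}$ is the adjoint of $-C_{km}\wedge$. The usual
expression of the exterior derivative through a connection with torsion gives,
on $(0,\bullet)$-forms,
\begin{equation}\label{dbar}
\db=d\bar z^k\wedge\nabla_{\bar k}
+\tfrac12\,d\bar z^k\wedge d\bar z^m\wedge\iota_{T_{\bar k\bar m}} .
\end{equation}

\begin{lem}\label{lem3}
Let $dd^c\Omega=0$ and let $\psi$ be a $\db$-closed $(0,p)$-form with
$\nabla\psi=0$. Then at any point, in coordinates with
$g_{k\bar l}=\delta_{kl}$ at that point,
\begin{equation}\label{par}
2\la\db\,\db^*\psi,\psi\ra=\sum_{k,m}|\iota_{T_{\bar k\bar m}}\psi|^2 .
\end{equation}
\end{lem}

\pf Since $d^c\Omega$ is skew-symmetric, (\ref{def}) shows that
${\rm tr}\,\nabla X={\rm div}\,X$ for every vector field $X$. For a compactly
supported $(0,p-1)$-form $\chi$ take
$X=\la d\bar z^k\wedge\chi,\psi\ra\,\partial_{\bar k}$. As $\psi$ is parallel,
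${\rm div}\,X=\la d\bar z^k\wedge\nabla_{\bar k}\chi,\psi\ra$, and this has
integral zero. So only the algebraic term of (\ref{dbar}) contributes to
$\db^*\psi$, and
$$
2\,\db^*\psi=-C_{km}\wedge\iota^m\iota^k\psi=C_{km}\wedge\iota^k\psi^m .
$$
By (\ref{car}) we have $\db\psi^m=\nabla^m\psi=0$, and then
$\db(\iota^k\psi^m)=\nabla^k\psi^m=\iota_{\nabla^kZ^m}\psi$. Differentiating
$g(Z^m,\partial_q)=\delta^m_q$ and using (\ref{chr}), we get at the given point
$$
g(\nabla^kZ^m,\partial_q)=-g(\nabla_{\bar k}\partial_q,\partial_{\bar m})
=-\overline{C_{km\bar q}} .
$$
By (\ref{tor}) this means that $\nabla^kZ^m=T_{\bar k\bar m}$ there. Together
with (\ref{skt}) we obtain
$2\,\db\,\db^*\psi=-C_{km}\wedge\iota_{T_{\bar k\bar m}}\psi$. Pairing with
$\psi$ gives (\ref{par}). \QED

Suppose that $\psi$ satisfies (\ref{char}). Then $\db\psi=0$ by (\ref{dbar}),
and integration of (\ref{par}) gives $\db^*\psi=0$. Thus $\psi$ is harmonic.

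For the converse we use Gauduchon's theorem \cite{G1}: on a compact Hermitian
manifold with $n>1$ there is a smooth real function $\phi$ such that the
K\"ahler form of $e^\phi g$ is annihilated by the operator $(dd^c)^*$ of
$e^\phi g$. Put $w=e^{(n-1)\phi}$. Then (\ref{gau}), applied to $e^\phi g$, says
that $\int_M(\Delta f)\,w\,dV=0$ for all $f$.

Let $\psi_0$ be $\db$-harmonic. Let $\psi$ be the representative of its class
which is orthogonal to the $\db$-exact forms with respect to the weight $w$.
Integrating (\ref{boc}) against $w\,dV$, we get $\nabla\psi=0$ and $r(\psi)=0$
as in Section~\ref{sec31}. Integrating (\ref{par}) against $w\,dV$, we get
$\iota_{T_{\bar k\bar m}}\psi=0$. So $\psi$ satisfies (\ref{char}). It is
therefore harmonic, and $\psi=\psi_0$ by uniqueness of the harmonic
representative. This proves the characterization (\ref{char}), and with it a).
Since $r(\psi_0)=0$, assertion b) follows as before. \QED

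\section{Examples}

\subsection{Compact Lie groups}

Theorem~\ref{th2} gives the following known result (see \cite{P} and
\cite[Corollary~5.1]{AI}) without the inductive argument used in \cite{AI}.

\begin{co}
If a compact connected Lie group $G$ of rank $2\nu$ carries a bi-invariant
metric and a compatible left-invariant complex structure, then
$h^{0,p}(G)=\binom{\nu}{p}$.
\end{co}

\pf The case of an elliptic curve is clear, so let $n>1$. The flat connection
for which the left-invariant vector fields are parallel is Hermitian. Its
torsion $T(X,Y)=-[X,Y]$ defines a bi-invariant, hence closed, 3-form. So it is
the Bismut connection, $dd^c\Omega=0$ and $\rho^B=0$. Let $\mathfrak s$ be the
Lie algebra of left-invariant $(1,0)$-vector fields. By Theorem~\ref{th2} the
space of harmonic $(0,p)$-forms is
$\Lambda^p\big(\overline{\mathfrak s}/
[\overline{\mathfrak s},\overline{\mathfrak s}]\big)^*$.

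By Pittie's classification \cite{P}, $\mathfrak s=\mathfrak a\oplus\mathfrak n$.
Here $\mathfrak a\oplus\overline{\mathfrak a}$ is the complexification of the
Lie algebra $\mathfrak t$ of a maximal torus, and $\mathfrak n$ is the sum of
the root spaces of a system of positive roots. Roots are imaginary on
$\mathfrak t$, so no root vanishes on $\mathfrak a$. Hence
$[\mathfrak s,\mathfrak s]=\mathfrak n$, and the quotient has dimension
$\dim\mathfrak a=\nu$. \QED

\subsection{Metrics with {\boldmath $(dd^c)^*\Omega\neq0$}}

For $n\ge3$ the hypothesis removed in Theorem~\ref{th2} does not follow from the
others. Take a compact K\"ahler manifold with positive Ricci form, and a chart
with $g_{k\bar l}(0)=\delta_{kl}$. Let $\beta$ be a $(1,0)$-form supported in
the chart and equal to $z^1\bar z^3\,dz^2$ near the origin. For small real
$t\neq0$ the form $\Omega_t=\Omega+t(\db\beta+\partial\overline\beta)$ defines a
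Hermitian metric with $dd^c\Omega_t=0$ and $(\rho^B)^{(1,1)}>0$. At the origin
$\Omega_t=\Omega$ and $\partial\Omega_t=t\,dz^1\wedge d\bar z^3\wedge dz^2$, so
there
$$
\partial\db\,\Omega_t^{n-1}
=(n-1)(n-2)\,\partial\Omega_t\wedge\db\Omega_t\wedge\Omega_t^{n-3}\neq0 .
$$
Equivalently, $(dd^c)^*\Omega_t\neq0$ for this metric.

\begin{thebibliography}{99}

\bibitem{AI} B. Alexandrov, S. Ivanov, {\it Vanishing theorems on Hermitian
manifolds}, Diff. Geom. Appl. {\bf 14} (2001), 251--265; math.DG/9901090.

\bibitem{B} J.-M. Bismut, {\it A local index theorem for non-K\"ahler
manifolds}, Math. Ann. {\bf 284} (1989), 681--699.

\bibitem{GJS} M. Garcia-Fernandez, J. Jordan, J. Streets, {\it Non-K\"ahler
Calabi--Yau geometry and pluriclosed flow}, arXiv:2106.13716.

\bibitem{G1} P. Gauduchon, {\it Le th\'eor\`eme de l'excentricit\'e nulle},
C. R. Acad. Sci. Paris {\bf 285} (1977), 387--390.

\bibitem{G2} P. Gauduchon, {\it Fibr\'es hermitiens \`a endomorphisme de Ricci
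non n\'egatif}, Bull. Soc. Math. France {\bf 105} (1977), 113--140.

\bibitem{G3} P. Gauduchon, {\it La 1-forme de torsion d'une vari\'et\'e
hermitienne compacte}, Math. Ann. {\bf 267} (1984), 495--518.

\bibitem{G4} P. Gauduchon, {\it Hermitian connections and Dirac operators},
Boll. Un. Mat. Ital. B (7) {\bf 11} (1997), suppl., 257--288.

\bibitem{H} N. Hitchin, {\it Harmonic spinors}, Adv. Math. {\bf 14} (1974),
1--55.

\bibitem{IS} E. A. Ivanov, A. V. Smilga, {\it Dirac operator on complex
manifolds and supersymmetric quantum mechanics}, arXiv:1012.2069.

\bibitem{IP} S. Ivanov, G. Papadopoulos, {\it Vanishing theorems and string
backgrounds}, Class. Quantum Grav. {\bf 18} (2001), 1089--1110;
math.DG/0010038.

\bibitem{KW} S. Kobayashi, H. Wu, {\it On holomorphic sections of certain
Hermitian vector bundles}, Math. Ann. {\bf 189} (1970), 1--4.

\bibitem{P} H. Pittie, {\it The Dolbeault-cohomology ring of a compact,
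even-dimensional Lie group}, Proc. Indian Acad. Sci. Math. Sci. {\bf 98} (1988),
117--152.

\bibitem{W} R. O. Wells, {\it Differential analysis on complex manifolds},
Graduate Texts in Mathematics {\bf 65}, Springer, 1980.

\bibitem{Y} Y. Ye, {\it Bismut Einstein metrics on compact complex manifolds},
arXiv:2212.04060.

\end{thebibliography}
\end{document}
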